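\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
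\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Stable Allen-Cahn limit-interfaces at the boundary]{A short proof of the boundary structure theorem for stable Allen-Cahn limit-interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Parise and Sarnataro on limits of stable Neumann solutions of the Allen-Cahn equation. The theorem says that the limit is a curvature varifold with boundary, satisfies a stability inequality, has singular first variation, and has no classical tangent cones. Our proof uses stability once, with a test function built from the gradient and the potential. Classical cones are excluded by the fact that level curves cannot cross. The argument removes the exceptional set from the original statement, and it shows that equipartition of energy holds on the boundary.
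\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $(M^n,g)$, $n\ge2$, be a smooth Riemannian manifold with boundary, with outward unit normal $\nu$, and let $W$ be a double-well potential. This paper concerns solutions of the Neumann problem
\begin{equation}\label{E:AC}
\left\{\begin{array}{cl}
\ep^2\Delta u=W'(u)&\text{in }M,\\
\partial_\nu u=0&\text{on }\partial M,
\end{array}\right.
\end{equation}
which are \emph{stable}, meaning that
\begin{equation}\label{E:stable}
\int_M\ep|\nabla\phi|^2+\frac{W''(u)}{\ep}\phi^2\ge0\qquad\text{for all }\phi\in C^1_c(M).
\end{equation}
Test functions and vector fields need not vanish on $\partial M$. Li, Parise and Sarnataro \cite{LPS26} recently described the limits of such solutions as $\ep\to0$. Our purpose is to prove their theorem in a simpler way.

\subsection{Background and motivations}

\subsubsection{The interior theory}
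By Hutchinson and Tonegawa \cite{HT00}, solutions of bounded energy concentrate on a stationary integral varifold. For stable solutions, Tonegawa \cite{Ton05} showed that this varifold has a generalized second fundamental form satisfying the stability inequality. Tonegawa and Wickramasekera \cite{TW12} then excluded classical tangent cones off a small set. This is the hypothesis needed to apply the regularity theory of \cite{Wic14}, on which the min-max construction of Guaraco \cite{Gua18} rests.

\subsubsection{Boundary concentration}
With the Neumann condition, the limit is integral up to the boundary \cite{LPS24}. It may, however, lie on a strictly mean convex part of $\partial M$, as in the examples of Malchiodi, Ni and Wei \cite{MNW07} and of Malchiodi and Wei \cite{MW07}. The theorem of \cite{LPS26} forbids this for stable solutions, and extends \cite{Ton05,TW12} to the boundary. Zhang and Zhu \cite{ZZ26} have since proved an analogue of its first variation formula for almost minimizing varifolds.

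\subsection{Main results}

Put $h_0=\int_{-1}^1\sqrt{2W}$. To a solution $u$ we attach the varifold
\[
V^u(\Phi)=\frac1{h_0}\int_{\{\nabla u\ne0\}}\Phi\big(x,\nabla u(x)^\perp\big)\,\ep|\nabla u|^2 .
\]
Let $u_i$ solve \eqref{E:AC} with $\ep=\ep_i\to0$. We always assume that
\begin{equation}\label{E:bounds}
\sup_i\Big(\sup_{M'}|u_i|+\int_{M'}\frac{\ep_i}2|\nabla u_i|^2+\frac{W(u_i)}{\ep_i}\Big)<\infty\qquad\text{for each compact }M'\subset M.
\end{equation}
A \emph{limit-interface} is a subsequential limit of the varifolds $V^{u_i}$. The remaining terms in the next statement are defined in Section \ref{S:prelim}.

\begin{theorem}\label{T:main}
Let $V$ be a limit-interface of stable solutions satisfying \eqref{E:bounds}. Then:
\begin{itemize}
\item[(1)] $V$ is a curvature varifold with boundary.
\item[(2)] Its generalized second fundamental form $\bB$ satisfies
\[
\int|\bB|^2\psi^2\,d\|V\|\le\int\big(|\nabla\psi|^2+(n-1)k_0\psi^2\big)\,d\|V\|+2\kappa_0\int\psi^2\,d\|\delta V\|_{sing}
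\]
for every $\psi\in C^1_c(M)$. Here $k_0,\kappa_0\ge0$ are any constants such that $\Ric\ge-(n-1)k_0$ and $\sff\ge-\kappa_0$ on $\spt\psi$.
\item[(3)] $\delta V(X)=\int_{\partial M}X\cdot\nu\,d\|\delta V\|_{sing}$ for every compactly supported $C^1$ vector field $X$.
\item[(4)] $V$ has no classical tangent cone at any point of $\spt\|V\|$.
\end{itemize}
\end{theorem}

We do not assume that $M$ is compact or complete. Thus Theorem \ref{T:main} contains \cite[Theorem 1.2]{LPS26} and its local versions in \cite[Sections 4.2 and 4.3]{LPS26}. There, (4) is asserted off an $\Hcal^{n-2}$-null set.

We record two consequences. The first recovers \cite[Corollary 1.4]{LPS26}, since it applies to the solutions of \cite{MNW07,MW07}. The second settles a point left open in \cite[Section 1.3.1]{LPS26}.

\begin{corollary}\label{C:index}
Let $u_i$ be solutions satisfying \eqref{E:bounds}, not assumed stable, with $V^{u_i}\to V$. Suppose that $V$ is a positive multiple of $|\partial M|$ near a point at which $\partial M$ has non-zero mean curvature. Then the Morse index of $u_i$ tends to infinity.
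\end{corollary}

\begin{corollary}\label{C:equipartition}
For stable solutions satisfying \eqref{E:bounds}, we have $\frac{\ep_i}2|\nabla u_i|^2-\frac{W(u_i)}{\ep_i}\to0$ in $L^1_{loc}(\partial M)$.
\end{corollary}

\subsection{Main ideas and earlier work}

The only result on the Allen-Cahn equation that we import is Theorem \ref{T:LPS}, from the published paper \cite{LPS24}. It concerns general critical points, and it is also the starting point of \cite{LPS26}. No result of \cite{LPS26} is used.

\subsubsection{One test function}
We insert in \eqref{E:stable} a cutoff times
\[
\sqrt{|\nabla u|^2+2K^2W(u)+\ep^2},\qquad\text{where }K\to\infty\text{ slowly}.
\]
The test function $|\nabla u|$ gives the inequality of Sternberg and Zumbrun \cite{SZ98} and of Padilla and Tonegawa \cite{PT98}, which suffices for (1) and (4). The term $2K^2W(u)$ costs nothing in the limit. It controls the region where $\nabla u$ is small but the potential is not, and this is the information needed for (3). Some such addition is necessary; see Remark \ref{R:radial}, which also compares this step with \cite{LPS26}.

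Taking the length of a vector of Jacobi fields as a test function is a known device; see for instance \cite[Lemma 6.3]{FRS26}. As far as we recall, testing with $1-u^2$ in order to bound the discrepancy is due to Villegas, whose estimate is stated in \cite[Theorem 2.11]{FSS25}. The passage to the limit in (1) and (2) follows \cite{Ton05}. We weight the level sets by $\sqrt{2W}$, as De Rosa and Pigati \cite{DRP25} and \cite[Appendix B]{LPS26} do. Lemma \ref{L:singular} is an elementary substitute for the structure theory of boundary measures in \cite{Man96,DM21}.

\subsubsection{Level curves cannot cross}
As in \cite{TW12}, we slice by planes transverse to the spine of a classical cone and study the total curvature of level curves. The arguments of \cite{TW12,LPS26} show that \emph{one and the same} level set passes near every face of the cone. This requires Hausdorff convergence, comparison with the one-dimensional profile and a count of sheets, followed in \cite{LPS26} by an analysis of how a curve can end.

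These steps can be omitted, because level curves cannot cross even when they belong to \emph{different} levels. It is enough to find, in one slice, two almost straight level curves that follow two non-parallel faces. The slice is provided by the Poincar\'e inequality, in an easy variant of Allard's strong constancy lemma \cite{All86}. The resulting Proposition \ref{P:cone} holds for arbitrary $C^2$ functions. Hence a reflection treats interior cones and both types of boundary cone together. Playing a lower bound along the spine against an $L^2$ curvature bound goes back to Schoen and Simon \cite{SS81}.

\subsection{Organization of the paper}
Section \ref{S:prelim} fixes the notation. Section \ref{S:varifolds} contains two results on varifolds in which no equation appears. Section \ref{S:AC} proves Theorem \ref{T:main} and its corollaries.

\section{Definitions, Notations and Preliminaries}\label{S:prelim}

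\subsection{Ambient geometry and constants}
Let $d=\dist(\cdot,\partial M)$. On a neighbourhood of $\partial M$, called the \emph{collar}, $d$ is smooth and we extend the normal by $\nu=-\nabla d$. We put $\sff(Y,Z)=\nabla_Y\nu\cdot Z$ for $Y,Z$ tangent to $\partial M$. Integrals with no measure displayed are taken with respect to volume, or to $\Hcal^{n-1}$ on $\partial M$. We write $\mu(\phi)=\int\phi\,d\mu$.

Constants $C,c>0$ may depend on the geometry, on $W$, on the bounds \eqref{E:bounds} and on a fixed compact set. They never depend on the index of a sequence.

\subsection{The potential}
As in \cite{LPS24,LPS26}, $W\ge0$ is smooth, vanishes at $\pm1$, and has a unique local maximum, which lies in $(-1,1)$ and is non-degenerate. Moreover, $W''$ has a positive lower bound on $\{|t|\ge\alpha\}$ for some $\alpha\in(0,1)$. Replacing $(W,\ep)$ by $(h_0^{-2}W,h_0^{-1}\ep)$ changes neither \eqref{E:AC}, nor stability, nor $V^u$. So we assume that $h_0=1$.

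The only zeros of $W$ are $\pm1$, and they are non-degenerate. Hence
\[
2W=f^2,\qquad W'=ff',\qquad W''=(f')^2+ff''
\]
for a smooth function $f$ that changes sign at $\pm1$. By the convexity of $W$ near and beyond the wells, $f'(t)\ne0$ for $|t|\ge\alpha$.

\subsection{Varifolds}
Our reference is \cite{Sim83}. A varifold $V$ is a Radon measure on the bundle $G(M)$ of hyperplanes $S\subset T_xM$. We identify $S$ with the orthogonal projection onto it, and write $\pm N$ for its unit normal. The weight of $V$ is $\|V\|$, and its first variation is $\delta V(X)=\int\Div_SX\,dV$. When $\delta V$ is a measure, $\|\delta V\|_{sing}$ is the part of its total variation that is singular with respect to $\|V\|$. The varifold of a hypersurface $\Sigma$ is $|\Sigma|$.

Suppose that $V$ is integral and stationary in $M\setminus\partial M$. The interior monotonicity formula (\cite[\S17]{Sim83}, \cite{Sch22}) gives, for $y\in\spt\|V\|$ in a fixed compact set,
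\begin{equation}\label{E:density}
\|V\|(B_\rho(y))\ge c\rho^{n-1}\qquad\text{for all small }\rho<d(y).
\end{equation}

We use Mantegazza's notion \cite{Man96} in the intrinsic form given in \cite[Section 3.4]{LPS26}. For $\varphi\in C^1(G(M))$, let $\nabla^{hor}\varphi$ be the gradient in $x$, with $S$ moved by parallel transport. Let $\nabla^{ver}\varphi\in S$ be the gradient of $\varphi$ as a function of $N$ on the unit sphere.

\begin{definition}\label{D:curvature}
An integral varifold $V$ is a \emph{curvature varifold with boundary} if there exist
\begin{itemize}
\item a locally $V$-integrable field $\bB(x,S)$ of bilinear maps $S\times S\to S^\perp$, with trace $\bH$, and
\item a vector-valued Radon measure $\partial V$ on $G(M)$, whose direction at $(x,S)$ lies in $S$,
\end{itemize}
such that, for all $\varphi\in C^1_c(G(M))$ and all $C^1$ vector fields $X$,
\begin{equation}\label{E:curvature}
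\int\varphi X\cdot d\,\partial V=\int\Big(\nabla^{hor}\varphi\cdot SX+\varphi\Div_SX+\bB(\nabla^{ver}\varphi,SX)\cdot N-\varphi\,\bH\cdot X\Big)dV.
\end{equation}
\end{definition}

On a smooth hypersurface with $\bB(Y,Z)=(\nabla_YN\cdot Z)N$, the chain rule shows that the integrand on the right equals $\Div_S(\varphi\,SX)$.

A \emph{tangent cone} of $V$ at $x$ is a limit $\bC$ of dilations of $V$ about $x$, along scales $r_j\to0$, in a chart. As a varifold in $T_xM$, it does not depend on the chart. Put $\widehat\bC=\bC$ if $x\notin\partial M$. If $x\in\partial M$, let $\widehat\bC$ be the sum of $\bC$ and its reflection across $T_x\partial M$.

\begin{definition}\label{D:classical}
The cone $\bC$ is \emph{classical} if $\widehat\bC=\sum_{k=1}^J\theta_k|\Pi_k|$, where $J\ge3$, $\theta_k>0$, and the $\Pi_k$ are distinct half-hyperplanes with a common boundary.
\end{definition}

This includes the interior cones and the boundary cones of Types I and II in \cite[Section 4.3]{LPS26}. Indeed, in each case $\widehat\bC$ is stationary and is supported on at least three such half-hyperplanes. Its multiplicities are then constant on each face by the constancy theorem \cite[\S41]{Sim83}.

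\section{Two results on varifolds}\label{S:varifolds}

\subsection{Singularity of the boundary measure}

For a varifold $V$, define the \emph{tilt measure} $\lambda$ on the collar by
\[
\lambda(\phi)=\int\phi(x)\,|S\nu|^2\,dV(x,S).
\]
It does not see sheets parallel to $\partial M$.

\begin{lemma}\label{L:singular}
Let $V$ be an integral varifold with $\delta V(X)=\int X\cdot\nu\,d\sigma$ for a Radon measure $\sigma\ge0$ on $\partial M$. Suppose that for each compact subset $M'$ of the collar there is a constant $C$ such that
\begin{equation}\label{E:criterion}
\sigma(\psi)\le C\lambda(\psi+|\nabla\psi|)+C\lambda(\psi)^{1/2}
\end{equation}
for all $C^1$ functions $0\le\psi\le1$ supported in $M'$. Then $\sigma$ is singular with respect to $\|V\|$.
\end{lemma}

\begin{proof}
Fix a compact set $\Gamma\subset\partial M$, a compact neighbourhood $M'$ of $\Gamma$ in the collar, and a smooth cutoff $0\le\zeta\le1$ supported in $M'$ with $\zeta=1$ on $\Gamma$. The field $X=\rho\exp(-d/\rho)\zeta\nu$ satisfies
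\[
\delta V(X)=\rho\,\sigma(\zeta),\qquad\Div_SX=\zeta\exp(-d/\rho)|S\nu|^2+O(\rho).
\]
Therefore
\begin{equation}\label{E:tilt}
\int_{\{d<\rho\}}\zeta\,d\lambda\le C\rho.
\end{equation}

Fix $L\ge1$. For small $\rho$, put
\[
F=M'\cap\spt\|V\|\cap\{d\ge\rho\},\qquad Y_\rho=\{x\in\Gamma:\dist(x,F)<L\rho\}.
\]
Choose a smooth $0\le\phi\le1$ that vanishes near $F$, equals $1$ at distance at least $L\rho$ from $F$, and has $|\nabla\phi|\le C/(L\rho)$. For $\psi=\zeta^2\phi$, the integrands on the right of \eqref{E:criterion} vanish $\lambda$-a.e.\ on $\{d\ge\rho\}$. So \eqref{E:criterion} and \eqref{E:tilt} give
\begin{equation}\label{E:far}
\sigma(\Gamma\setminus Y_\rho)\le C/L+C\rho^{1/2},
\end{equation}
with $C$ independent of $L$ and $\rho$.

Next take a maximal $\rho$-separated subset of $\{y\in F:\dist(y,\Gamma)<L\rho\}$. The balls of radius $(L+1)\rho$ about its points cover $Y_\rho$. The balls of radius $\rho/2$ are disjoint, and each has mass at least $c\rho^{n-1}$ by \eqref{E:density}. Hence
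\[
\Hcal^{n-1}(Y_\rho)\le CL^{n-1}\|V\|\big(M'\cap\{0<d<(L+1)\rho\}\big)\longrightarrow0\qquad\text{as }\rho\to0.
\]
Let $\sigma_{ac}$ be the absolutely continuous part of $\sigma$ with respect to $\|V\|$. Since $V$ is rectifiable, $\sigma_{ac}$ is absolutely continuous with respect to $\Hcal^{n-1}$ on $\partial M$. Thus $\sigma_{ac}(Y_\rho)\to0$, and \eqref{E:far} yields $\sigma_{ac}(\Gamma)\le C/L$. Now let $L\to\infty$.
\end{proof}

\subsection{Level sets near a classical cone}\label{SS:level}

In this subsection the metric is Euclidean and $D$ is the flat derivative. For a $C^2$ function $w$, let $N=Dw/|Dw|$ and define
\[
\mathsf V_w(\Phi)=\int\Phi(x,N^\perp)\,|f(w)||Dw|\,dx,\qquad\tau_w(E)=\int_E|DN|\,|f(w)||Dw|\,dx.
\]
Both integrals are taken over $\{Dw\ne0\}$. By the coarea formula, $\mathsf V_w$ is the average of the varifolds of the level sets of $w$ with weight $|f(t)|\,dt$. Consequently $w\mapsto\mathsf V_w$ commutes with changes of coordinates.

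We begin in the plane, with standard basis $\be_1,\be_2$.

\begin{lemma}\label{L:plane}
Let $w\in C^2(B^2_5)$, and let $\kappa$ be the curvature of its level curves. For $k=1,2$, let $E_k$ be the set of points of $B^2_{1/10}(\be_k)$ at which $Dw\ne0$ and the level curve has a unit tangent within $1/20$ of $\be_k$. Then
\[
\min_{k=1,2}\int_{E_k}|f(w)||Dw|\le80\int_{B_5^2}|\kappa|\,|f(w)||Dw|.
\]
\end{lemma}

\begin{proof}
Let $y\in E_1\cup E_2$ lie on a regular level set. Let $\gamma_y:[-2,2]\to B_5^2$ follow this level set at unit speed in the direction of $Dw^\perp$, with $\gamma_y(0)=y$. This is possible because regular level sets are relatively closed curves without endpoints. Put
\[
\Theta(y)=\int_{-2}^2|\kappa|(\gamma_y(s))\,ds.
\]

Suppose that $\Theta(y_k)\le1/20$ for some such points $y_1\in E_1$ and $y_2\in E_2$. After reversing orientations if necessary, the two curves satisfy
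\[
|\gamma_{y_k}'(s)-\be_k|\le\tfrac1{10},\qquad|\gamma_{y_k}(s)-(1+s)\be_k|\le\tfrac3{10}\qquad\text{for }-2\le s\le0.
\]
The first curve crosses the square $[-\frac12,\frac12]^2$ from left to right, and the second crosses it from bottom to top. So they meet. At a common point, the non-zero vector $Dw$ is orthogonal to two independent tangent vectors, which is impossible.

Hence there is a $k$ such that $\Theta>1/20$ at every point of $E_k$ that lies on a regular level set $\Sigma$. For fixed $s$, the shift $y\mapsto\gamma_y(s)$ is injective and preserves arc length on $\Sigma$. By Fubini's theorem,
\[
\tfrac1{20}\Hcal^1(E_k\cap\Sigma)\le\int_{E_k\cap\Sigma}\Theta\,d\Hcal^1\le4\int_\Sigma|\kappa|\,d\Hcal^1.
\]
Almost every level set $\Sigma=\{w=t\}$ is regular, by Sard's theorem for $C^2$ functions of two variables. Multiply by $|f(t)|$, integrate in $t$, and use the coarea formula.
\end{proof}

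Write $x=(y,z)\in\R^2\times\R^{n-2}$, and put $Z=(0,1)^{n-2}$ and $P_\rho=B^2_{5\rho}\times Z$. When $n=2$, $Z$ is a point of unit mass.

\begin{proposition}\label{P:cone}
Let $\bC=\sum_{k=1}^J\theta_k|\R_+p_k\times\R^{n-2}|$, where $\theta_k>0$, the $p_k\in\R^2$ are unit vectors, $p_1=\be_1$ and $p_2=\be_2$. There is a $\delta>0$ with the following property. If $w_j$ are $C^2$ functions with $\mathsf V_{w_j}\to\bC$ in a neighbourhood of $\overline{P_1}$, then
\[
\liminf_{j\to\infty}\tau_{w_j}(P_{1/\ell})\ge\delta\qquad\text{for every integer }\ell\ge1.
\]
\end{proposition}

\begin{proof}
We write $w=w_j$, and let $E_k(z)$ be the sets of Lemma \ref{L:plane} for the function $w(\cdot,z)$.

\vspace{1ex}
\textit{Step 1: The flux along each of the two faces is almost independent of $z$.}
\vspace{1ex}

Choose $\zeta\in C^1_c(B^2_{1/10}(\be_1))$ with $0\le\zeta\le1$ and $\zeta(\be_1)=1$. Choose an odd smooth function $\varphi$ on the unit sphere of $\R^n$ with $|\varphi|\le1$, $\varphi(\be_2)=1$ and $\varphi(N)N_2\ge0$. Set
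\[
h=\varphi(N)|f(w)|,\qquad F_1(z)=\int\zeta(y)\,h\,\partial_2w\,dy.
\]
We take $\varphi$ supported so close to $\pm\be_2$ that the integrand vanishes off $E_1(z)$. Then
\begin{equation}\label{E:flux}
F_1(z)\le\int_{E_1(z)}|f(w)||D_yw|\,dy.
\end{equation}
The mean of $F_1$ over $Z$ is $\overline F_1=\int_{P_1}\zeta\varphi(N)N_2\,d\mathsf V_w$. Since $\bC$ contains the face $\R_+\be_1\times\R^{n-2}$, we have $\liminf_j\overline F_1\ge c(\bC)>0$.

The field $h\,Dw$, extended by zero to $\{Dw=0\}$, is locally Lipschitz. The gradient of $|f(w)|$ is parallel to $Dw$. Hence, for $l\ge3$ and almost everywhere,
\[
\big|\partial_l(h\,\partial_2w)-\partial_2(h\,\partial_lw)\big|=|f(w)|\,\big|\partial_l(\varphi(N))\,\partial_2w-\partial_2(\varphi(N))\,\partial_lw\big|\le C|DN||f(w)||Dw|,
\]
where all terms are zero a.e.\ on $\{Dw=0\}$. Integrating by parts in $x_2$, we get
\[
\int_Z|\partial_lF_1|\,dz\le C\tau_w(P_1)+C\int_{P_1}|N_l|\,d\mathsf V_w.
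\]
The last integral tends to zero, because $N_l=0$ on $\bC$. By the Poincar\'e inequality,
\begin{equation}\label{E:Poincare}
\|F_1-\overline F_1\|_{L^1(Z)}\le C\tau_w(P_1)+o(1).
\end{equation}
For $n=2$ this is trivial. Exchanging the indices $1$ and $2$ gives a function $F_2$ with the same properties.

\vspace{1ex}
\textit{Step 2: The case $\ell=1$.}
\vspace{1ex}

Let $t$ be the unit tangent and $\kappa$ the curvature of a level curve of $w(\cdot,z)$. Since $t\cdot Dw=0$,
\[
|\kappa||D_yw|=|D^2w(t,t)|\le|DN||Dw|.
\]
So Lemma \ref{L:plane} and \eqref{E:flux} give $\int_Z\min\{F_1,F_2\}\le80\,\tau_w(P_1)$. Together with \eqref{E:Poincare}, this yields
\[
\min\{\overline F_1,\overline F_2\}\le C\tau_w(P_1)+o(1).
\]
Hence $\liminf_j\tau_{w_j}(P_1)\ge\delta$ for some $\delta=\delta(\bC)>0$.

\vspace{1ex}
\textit{Step 3: Scaling along the spine.}
\vspace{1ex}

The set $P_{1/\ell}$ contains $\ell^{n-2}$ disjoint sets $p+\ell^{-1}P_1$ with $p\in\{0\}\times\R^{n-2}$. The varifolds of the functions $x\mapsto w_j(p+x/\ell)$ again converge to $\bC$. Step 2, applied to these functions, gives $\liminf_j\tau_{w_j}(p+\ell^{-1}P_1)\ge\delta\ell^{2-n}$. Summing over $p$ finishes the proof.
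\end{proof}

\section{The Allen-Cahn equation on manifolds with boundary}\label{S:AC}

Throughout this section, $u_i$ are solutions satisfying \eqref{E:bounds} with $V^{u_i}\to V$. We pass to subsequences freely, and we usually omit the index $i$. We abbreviate $f=f(u)$, $f'=f'(u)$ and $f''=f''(u)$, and put
\[
e=\frac\ep2|\nabla u|^2+\frac{W(u)}\ep,\qquad\xi=\frac\ep2|\nabla u|^2-\frac{W(u)}\ep,\qquad m=|f||\nabla u|\le e.
\]
On $\{\nabla u\ne0\}$ we put $N=\nabla u/|\nabla u|$ and $S=N^\perp$. Integrands involving $N$ or $S$ are set to zero elsewhere.

\subsection{General critical points}

\begin{theorem}[{\cite[Theorems 3.3 and 5.4]{LPS24}}]\label{T:LPS}
Under \eqref{E:bounds}, $\xi_i\to0$ in $L^1_{loc}(M)$, and $V$ is an integral varifold. Both assertions hold up to and including $\partial M$.
\end{theorem}

In \cite{LPS24} this is stated for $\overline\Omega\cap U$, where $\Omega$ is a smooth domain and $U$ is a bounded open set in a complete manifold of bounded geometry. Every point of $M$ has a neighbourhood of this form.

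The four densities
\begin{equation}\label{E:weights}
\ep|\nabla u|^2,\qquad e,\qquad m,\qquad f^2/\ep
\end{equation}
differ from one another by at most $2|\xi|$. So any of them can be used as the weight in the definition of $V^{u_i}$ without changing the limit.

The stress-energy tensor $T=e\,g-\ep\,du\otimes du$ is divergence free by \eqref{E:AC}. It satisfies $|T|\le Ce$, and $T\nu=e\nu$ on $\partial M$. Hence every compactly supported Lipschitz field $X$ satisfies
\begin{equation}\label{E:stress}
\int_{\partial M}e\,X\cdot\nu=\int_M\langle T,\nabla X\rangle=\int_M\ep|\nabla u|^2\Div_SX-\xi\Div X.
\end{equation}
Taking $X=\psi\nu$ shows that $e_i$ is locally bounded in $L^1(\partial M)$. Let $\sigma$ be a weak limit of the measures $e_i\Hcal^{n-1}|_{\partial M}$. Then \eqref{E:stress} gives
\begin{equation}\label{E:first}
\delta V(X)=\int X\cdot\nu\,d\sigma\qquad\text{for all compactly supported $C^1$ fields }X.
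\end{equation}
Assertion (3) therefore amounts to the singularity of $\sigma$ with respect to $\|V\|$.

\subsection{Stable critical points}

From now on the $u_i$ are stable. By Theorem \ref{T:LPS} and a diagonal argument, we can choose $K=K_i\to\infty$ so slowly that
\begin{equation}\label{E:K}
K_i^2\Big(\ep_i+\int_{M'}|\xi_i|\Big)\to0\qquad\text{for every compact }M'\subset M.
\end{equation}
Consider the nowhere vanishing section $\bv$ of $TM\oplus\R^2$, its direction $\bn$, and the density $q$ given by
\[
\bv=(\nabla u,\,Kf,\,\ep),\qquad\bn=\frac{\bv}{|\bv|},\qquad q=\ep|\bv|^2|\nabla\bn|^2=\ep\big(|\nabla\bv|^2-|\nabla|\bv||^2\big).
\]
By \eqref{E:K},
\begin{equation}\label{E:v}
\ep|\bv|^2=\ep|\nabla u|^2+o(1)\qquad\text{locally uniformly}.
\end{equation}

\begin{proposition}[Stability inequality]\label{P:stability}
For $\psi$, $k_0$ and $\kappa_0$ as in Theorem \ref{T:main},
\begin{equation}\label{E:q}
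\limsup_{i\to\infty}\int\psi^2q_i\le\int\big(|\nabla\psi|^2+(n-1)k_0\psi^2\big)\,d\|V\|+2\kappa_0\,\sigma(\psi^2).
\end{equation}
In particular, $q_i$ is locally bounded in $L^1$. Moreover, pointwise,
\begin{equation}\label{E:pointwise}
\ep|\nabla u|^2|\nabla N|^2\le q,\qquad|\nabla\xi|+K|f'\xi|\le C(n)\,\ep|\bv|^2|\nabla\bn|.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{E:AC} gives $\Delta(f(u))=\ep^{-2}W''(u)f+2\ep^{-1}f''\xi$. Combining this with Bochner's formula, we find
\[
\tfrac12\Delta|\bv|^2=|\nabla\bv|^2+\ep^{-2}W''(u)|\bv|^2+\Ric(\nabla u,\nabla u)+2\ep^{-1}K^2ff''\xi-W''(u).
\]
On $\partial M$, differentiating $\nabla u\cdot\nu=0$ along $\nabla u$ gives $\frac12\partial_\nu|\bv|^2=-\sff(\nabla u,\nabla u)$. Insert $\phi=\psi|\bv|$ in \eqref{E:stable}, and integrate the cross term $\frac\ep2\nabla\psi^2\cdot\nabla|\bv|^2$ by parts. The result is
\begin{align*}
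\int\psi^2q\le{}&\int\ep|\bv|^2|\nabla\psi|^2-\int\psi^2\ep\Ric(\nabla u,\nabla u)-\int_{\partial M}\psi^2\ep\,\sff(\nabla u,\nabla u)\\
&+\int\psi^2\big(\ep W''(u)-2K^2ff''\xi\big).
\end{align*}
The last integral tends to zero by \eqref{E:K}. Now \eqref{E:q} follows from \eqref{E:v} and the inequality $\ep|\nabla u|^2\le2e$ on $\partial M$.

We have $|\nabla u|^2|\nabla N|^2=|\nabla^2u|^2-|\nabla|\nabla u||^2$ and $|\nabla|\bv||^2\le|\nabla|\nabla u||^2+K^2|\nabla(f(u))|^2$. These give the first inequality in \eqref{E:pointwise}.

For the second, work in an orthonormal frame. The tensor $\bv\wedge\nabla\bv$, with entries $v_a\nabla_kv_b-v_b\nabla_kv_a$, has norm $|\bv|^2|\nabla\bn|$. By \eqref{E:AC},
\begin{align*}
\nabla_j\xi&=\ep\sum_{k=1}^n(u_ku_{jk}-u_ju_{kk})=\ep\sum_{k=1}^n(v_k\nabla_kv_j-v_j\nabla_kv_k),\\
-2Kf'\xi&=\ep K\big(f\Delta u-f'|\nabla u|^2\big)=\ep\sum_{k=1}^n(v_{n+1}\nabla_kv_k-v_k\nabla_kv_{n+1}).
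\end{align*}
Each right-hand side is $\ep$ times a sum of $n$ entries of this tensor.
\end{proof}

The bound on $\nabla\xi$ is a form of the one in \cite[Section 2]{TW12}. The bound on $Kf'\xi$ is what the extra component of $\bv$ provides. We now use it with a cutoff that equals $1$ on $\partial M$ and vanishes on layers parallel to $\partial M$.

\begin{proposition}\label{P:boundary}
The measure $\sigma$ satisfies \eqref{E:criterion}.
\end{proposition}

\begin{proof}
We work in a compact subset $M'$ of the collar. Let $\beta=\frac12\min_{[-\alpha,\alpha]}W>0$, and define the Lipschitz functions
\[
a=\frac{\nu\cdot\nabla u}{|\bv|},\qquad b=\min\Big\{1,\Big(1+\frac{\ep\xi}\beta\Big)^+\Big\},\qquad\chi=(1-4|a|b)^+.
\]
The Neumann condition gives $\chi=1$ on $\partial M$. The factor $b$ serves to remove the region where $f'$ may vanish while $\nabla u$ is small. We shall use that
\begin{equation}\label{E:negative}
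\ep e=2W(u)+\ep\xi\le C\qquad\text{wherever }\xi\le0.
\end{equation}

\vspace{1ex}
\textit{Step 1: Almost everywhere,}
\begin{equation}\label{E:step1}
e|\nabla\chi|\le C\,\mathbf 1_{\{\chi>0\}}\big(e+\ep|\bv|^2|\nabla\bn|\big)+Cq/K.
\end{equation}

Since $a=\bn\cdot(\nu,0,0)$, we have $|\nabla\chi|\le C\mathbf 1_{\{\chi>0\}}(1+b|\nabla\bn|+|\nabla b|)$. The gradient of $b$ vanishes a.e.\ outside $\{\xi<0\}$. So \eqref{E:negative} and \eqref{E:pointwise} give
\[
e|\nabla b|\le C|\nabla\xi|\le C\ep|\bv|^2|\nabla\bn|.
\]
Next consider a point where $b>0$. If $|u|\le\alpha$, then $\ep\xi>-\beta\ge-W(u)/2$, which implies $e\le\frac32\ep|\nabla u|^2$. If $|u|\ge\alpha$, then $|f'|\ge c$, so $e=\ep|\nabla u|^2-\xi\le\ep|\nabla u|^2+C|f'\xi|$. In both cases \eqref{E:pointwise} gives
\[
e\,b|\nabla\bn|\le C\big(\ep|\bv|^2+|f'\xi|\big)|\nabla\bn|\le C\ep|\bv|^2|\nabla\bn|+Cq/K.
\]
This proves \eqref{E:step1}.

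\vspace{1ex}
\textit{Step 2: For every continuous $\phi\ge0$ supported in $M'$,}
\begin{equation}\label{E:step2}
\limsup_{i\to\infty}\int_{\{\chi>0\}}\phi\,\big(e+\ep|\bv|^2\big)\le C\lambda(\phi).
\end{equation}

Where $\chi>0$, either $b\le\frac12$ or $|a|<\frac12$. In the first case $\ep\xi\le-\beta/2$, so $e\le C|\xi|$ by \eqref{E:negative}. In the second case, \eqref{E:v} gives
\[
\ep|\nabla u|^2|S\nu|^2=\ep|\nabla u|^2-\ep a^2|\bv|^2\ge\tfrac34\ep|\nabla u|^2-o(1).
\]
Thus $e+\ep|\bv|^2\le C\ep|\nabla u|^2|S\nu|^2+C|\xi|+o(1)$ on $\{\chi>0\}$. Now \eqref{E:step2} follows from $V^{u_i}\to V$ and $\xi\to0$ in $L^1(M')$.

\vspace{1ex}
\textit{Step 3: Conclusion.}
\vspace{1ex}

Let $0\le\psi\le1$ be $C^1$ and supported in $M'$. Take $X=\chi\psi\nu$ in the first equality of \eqref{E:stress}. By $|T|\le Ce$, \eqref{E:step1} and the Cauchy-Schwarz inequality,
\[
\int_{\partial M}\psi e\le C\int_{\{\chi>0\}}(\psi+|\nabla\psi|)\,e+C\Big(\int_{M'}q\Big)^{1/2}\Big(\int_{\{\chi>0\}}\psi\,\ep|\bv|^2\Big)^{1/2}+\frac CK\int_{M'}q.
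\]
Here $\int_{M'}q$ is bounded and $K\to\infty$. Letting $i\to\infty$ and using \eqref{E:step2}, we obtain \eqref{E:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (1)--(3)]
By \eqref{E:first}, Proposition \ref{P:boundary} and Lemma \ref{L:singular}, $\sigma$ is singular with respect to $\|V\|$. Hence $\sigma=\|\delta V\|_{sing}$, and \eqref{E:first} is assertion (3).

Let $\widetilde V_i$ and $\widehat\sigma_i$ be the images under $x\mapsto(x,S(x))$ of the measures with density $m$ on $M$ and on $\partial M$, respectively. Let $\bB_i(Y,Y')=(\nabla_YN\cdot Y')N$ for $Y,Y'\in S$.

Given $\varphi$ and $X$ as in Definition \ref{D:curvature}, put $Y=\varphi(x,S)SX$. Since $|\nabla u||\nabla N|\le|\nabla^2u|$, the field $mY$, extended by zero to $\{\nabla u=0\}$, is Lipschitz. As $Y\perp N$, we have
\[
\nabla_NY\cdot N=-Y\cdot\nabla_NN=-Y\cdot\nabla\log|\nabla u|,\qquad Y\cdot\nabla|f(u)|=0.
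\]
Therefore $\Div(mY)=m\Div_SY$. On $\partial M$ we have $S\nu=\nu$ wherever $m\ne0$. So the divergence theorem shows that $(\widetilde V_i,\bB_i,\nu\widehat\sigma_i)$ satisfies \eqref{E:curvature}.

It remains to pass to the limit. By \eqref{E:weights}, $\widetilde V_i\to V$. Since $m\le e$, a subsequence of $\widehat\sigma_i$ converges to a measure $\widehat\sigma$. It is carried by the closed set $\{(x,S):x\in\partial M,\ \nu(x)\in S\}$.

For $\psi\in C^1_c(M)$ and a continuous compactly supported tensor field $\Phi$ on $G(M)$, \eqref{E:pointwise} gives
\[
\Big|\int\psi\,\langle\bB_i,\Phi\rangle\,d\widetilde V_i\Big|\le\Big(\int\psi^2q\Big)^{1/2}\Big(\int|\Phi(x,S)|^2\frac{f^2}\ep\Big)^{1/2}.
\]
By \eqref{E:weights}, the last factor tends to $\|\Phi\|_{L^2(V)}$. Thus a subsequence of the measures $\bB_i\widetilde V_i$ converges. By the Riesz representation theorem, the limit has the form $\bB V$, where
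\[
\int\psi^2|\bB|^2\,dV\le\limsup_{i\to\infty}\int\psi^2q_i.
\]
The bilinear maps $S\times S\to S^\perp$ form a fixed vector bundle over $G(M)$, so $\bB$ is again such a map. The identity \eqref{E:curvature} is linear in the three measures $\widetilde V_i$, $\bB_i\widetilde V_i$ and $\nu\widehat\sigma_i$, with continuous coefficients. It therefore holds for $(V,\bB,\nu\widehat\sigma)$, which proves (1). Assertion (2) follows from \eqref{E:q} and $\sigma=\|\delta V\|_{sing}$.
\end{proof}

\begin{remark}\label{R:radial}
The Sternberg-Zumbrun inequality alone does not imply (3) in its local form. Consider the radial solutions of \cite{MNW07} in the unit ball. They have $\nabla u=0$ on the whole boundary sphere, and $|\nabla N|^2=(n-1)|x|^{-2}$ where $\nabla u\ne0$. The first Dirichlet eigenvalue of a unit hemisphere of dimension $n-1$ is $n-1$. Hence
\[
\int\psi^2|\nabla N|^2|\nabla u|^2\le\int|\nabla\psi|^2|\nabla u|^2
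\]
for all $\psi$ supported in $\{x_1>0\}$. Yet (3) fails in this region.

The proof of \cite[Theorem 4.8]{LPS26} uses stability only through this inequality, and its computation is presented under the convention that $\nabla u\ne0$. We do not see how to remove that convention without further input. Proposition \ref{P:boundary} supplies it, and for this reason our proof of (3) is longer than the corresponding passage there.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C:index}]
Suppose that the index is at most $I$ along a subsequence. Take $I+1$ disjoint small balls centred on $\partial M$ near the given point. Each $u_i$ in the subsequence is stable in at least one of them, and we may assume that it is always the same ball. In that ball $\delta V$ is non-zero and absolutely continuous with respect to $\|V\|$. This contradicts Theorem \ref{T:main} (3), applied with the ball in place of $M$.
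\end{proof}

\begin{proof}[Proof of Corollary \ref{C:equipartition}]
It suffices to argue along a subsequence as above. Let $\sigma'\le\sigma$ be the projection of $\widehat\sigma$ to $\partial M$, which is the limit of $m_i\Hcal^{n-1}|_{\partial M}$. Taking $\varphi=1$ over $\spt X$ in \eqref{E:curvature} and using \eqref{E:first}, we get $\nu\,(\sigma-\sigma')=\bH\|V\|$. The left side is singular with respect to $\|V\|$, so both sides vanish. Hence $e-m\to0$ in $L^1_{loc}(\partial M)$. Since $\xi^2=e^2-m^2\le2e(e-m)$, the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Excluding classical tangent cones}

\begin{proof}[Proof of Theorem \ref{T:main} (4)]
Suppose that $V$ has a classical tangent cone $\bC$ at $x_0$, obtained along scales $r_j\to0$.

\vspace{1ex}
\textit{Step 1: Reduction to the setting of Section \ref{SS:level}.}
\vspace{1ex}

If $x_0\notin\partial M$, let $\pi$ be a local parametrization of $M$ with $\pi(0)=x_0$. If $x_0\in\partial M$, let $\pi(x',x_n)$ be the point with Fermi coordinates $(x',|x_n|)$ centred at $x_0$. In either case $\bar u_i=u_i\circ\pi$ is $C^2$ near $0\in\R^n$; in the second case this is due to the Neumann condition.

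By \eqref{E:weights} and the invariance of $\mathsf V_w$ under changes of coordinates, $\mathsf V_{\bar u_i}$ converges to the coordinate image of $V$, doubled by reflection if $x_0\in\partial M$. This limit has tangent cone $\widehat\bC$ along $r_j$.

Among three distinct half-hyperplanes with a common boundary, two lie in different hyperplanes. After composing $\pi$ with a linear isomorphism, we may therefore assume that $\widehat\bC$ has the form required in Proposition \ref{P:cone}. The Euclidean unit normal $\overline N$ of the level sets of $\bar u_i$ is a smooth function of $x$ and $N$, on each side of the reflecting hyperplane. Hence
\begin{equation}\label{E:normals}
|D\overline N|\le C(1+|\nabla N|)\circ\pi\qquad\text{almost everywhere on }\{D\bar u_i\ne0\}.
\end{equation}

\vspace{1ex}
\textit{Step 2: Choice of the blow-up sequence.}
\vspace{1ex}

Fix $R$ such that $\pi(r\overline{P_1})\subset B_{Rr}(x_0)$ for all small $r$. Since the dilations of $V$ converge, $\|V\|(B_{4Rr_j}(x_0))\le Cr_j^{n-1}$. Testing \eqref{E:first} with a cutoff times $\nu$ gives $\sigma(B_{2Rr_j}(x_0))\le Cr_j^{n-2}$. Then \eqref{E:q} gives
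\[
\limsup_{i\to\infty}\int_{B_{Rr_j}(x_0)}q_i\le Cr_j^{n-3}.
\]
So we can choose $i=i_j$ so large that the functions $w_j(x)=\bar u_{i_j}(r_jx)$ satisfy
\begin{equation}\label{E:diagonal}
\mathsf V_{w_j}\to\widehat\bC,\qquad\int_{B_{Rr_j}(x_0)}q_{i_j}\le Cr_j^{n-3},\qquad\int_{B_{Rr_j}(x_0)}|\xi_{i_j}|=o(r_j^{n-1}).
\end{equation}

\vspace{1ex}
\textit{Step 3: The contradiction.}
\vspace{1ex}

Fix $\rho=1/\ell$ and put $E=\pi(r_jP_\rho)$. Then $\int_Em\le Cr_j^{n-1}\|\mathsf V_{w_j}\|(P_\rho)$. We use \eqref{E:normals}, the first inequality in \eqref{E:pointwise}, and $f^2/\ep\le m+2|\xi|$. They give
\begin{align*}
\tau_{w_j}(P_\rho)&\le Cr_j^{2-n}\int_E(1+|\nabla N|)\,m\\
&\le Cr_j^{2-n}\int_Em+Cr_j^{2-n}\Big(\int_Eq\Big)^{1/2}\Big(\int_E\big(m+2|\xi|\big)\Big)^{1/2}.
\end{align*}
By \eqref{E:diagonal}, it follows that
\[
\limsup_{j\to\infty}\tau_{w_j}(P_\rho)\le C\,\|\widehat\bC\|(\overline{P_\rho})^{1/2}\le C\rho^{1/2},
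\]
with $C$ independent of $\rho$. For large $\ell$ this contradicts Proposition \ref{P:cone}.
\end{proof}

\end{document}
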